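# Kolmogorov–Loveland randomness in every base and under automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kolmogorov–Loveland (KL) randomness is now known to be weaker than Martin-Löf (ML) randomness, and to depend on the base in which a real is written. We determine whether the gap closes when KL-randomness is required in all coordinate systems. For bases it does not. Using Petrović's modulo sets, we construct a real that is KL-random in every integer base and is not ML-random. For computable measure-preserving homeomorphisms it does, and one homeomorphism suffices. Hence Rute's automorphism randomness equals ML-randomness. Our real is computable from $0'''$, whereas the best previous bound, for base 2, was $0^{(5)}$. No example is computable from $0'$.

## 1. Introduction

A KL strategy reads the digits of a sequence in an adaptively chosen order, and bets fairly on each digit before seeing it. A sequence is *KL-random* if every computable strategy has bounded capital on it. Every ML-random real is KL-random in every base.

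### Previous results

- Petrović [P1] constructed arbitrarily small effectively open sets, each containing a sequence on which every binary strategy stays below its own fixed bound.
- Liu and Meng [LM], building on [P1], proved that some binary sequence is KL-random and not ML-random.
- Kjos-Hanssen [K] answered a question of Nies by showing that KL-randomness depends on the base: it can hold in base 4 and fail in base 2. It does pass from base $b$ to base $b^k$, so [LM] covers the bases $2^k$. He also obtained a separating measure computable from $0^{(4)}$ and a separating sequence computable from $0^{(5)}$, and asked whether these bounds are optimal.
- Rute [R, Section 10] introduced coordinate-free strengthenings of KL-randomness and asked how they compare with ML-randomness. In particular, $X$ is *automorphism random* if $T(X)$ is KL-random for every computable measure-preserving automorphism $T$.
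- Petrović characterized ML-randomness by bets on arbitrary clopen halvings [P2], and by KL strategies combined with a one-to-many encoding [P3]. Neither result supplies an invertible change of coordinates.

These results leave two natural ways in which KL-randomness might still characterize ML-randomness. Is a real that is KL-random in every base ML-random? Is every automorphism random sequence ML-random? We settle both questions.

### New results

**Theorem 1.** There is a probability measure $\mu$ on $[0,1)$ such that $\mu$-almost every real is KL-random in every integer base $b\ge2$ and is not ML-random. The $\mu$-measures of rational intervals are rational and uniformly computable from $0''$. Some such real is computable from $0'''$.

A *comparison strategy* is a binary KL strategy that may also ask whether two bits are equal. Its queries are linear forms $X(p)$ or $X(p)+X(q)$ over $\mathbb F_2$. Each query must be linearly independent of the earlier ones, so each answer is a fair coin.

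**Theorem 2.**

(a) A sequence is ML-random if and only if no total computable comparison strategy succeeds on it. Three fixed strategies suffice.

(b) There is a computable measure-preserving homeomorphism $T$ of $2^{\mathbb N}$ such that $X$ is ML-random if and only if both $X$ and $T(X)$ are KL-random. Hence automorphism randomness equals ML-randomness.

**Theorem 3.** Every KL-random binary sequence computable from $0'$ is ML-random.

For such sequences it was known that both halves of every computable splitting are ML-random [MMNRS]. By Theorems 1 and 3, the least $n$ for which $0^{(n)}$ computes a separating sequence is 2 or 3. We do not decide which.

### Method and credit

Theorem 1 rests on the key idea of [P1]. A congruence condition is almost invisible to a strategy that leaves many of the relevant digits unread. Against a strategy that reads them all, one can choose the remainder so that its expected capital stays small.

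From [LM] we take the plan of imposing infinitely many simply described conditions, with the division between these two behaviours kept consistent across stages. Their conditions use scattered binary positions, which do not correspond to positions in base 3. We need two new ingredients: a modulo set that works in several bases at once (Lemma 4), and a way to obtain the division on whole intervals of positions (Lemma 5).

Theorem 2 gives the gambler the smallest modulo sets, the parities of two bits. Its proof uses two synchronized players, as in [P2, P3], and a spectral gap argument in the style of Margulis and Gabber–Galil [GG].

## 2. Conventions

Standard facts on randomness can be found in [DH]. We write $\lambda$ for Lebesgue or fair-coin measure.

The base-$b$ digit of $x\in[0,1)$ at position $p\ge1$ is $\lfloor b^px\rfloor\bmod b$. An *elementary set* is a finite union of intervals $[\alpha,\beta)$ with rational endpoints. A *$D$-cell* is an interval $[i/D,(i+1)/D)$.

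A *base-$b$ strategy* consists of two total computable functions of the string $v$ of answers received so far. One selects a position not yet read. The other is the capital $d(v)\ge0$, which starts at 1 and satisfies $b\,d(v)=\sum_{\xi<b}d(v\xi)$.

Write $d_t(x)$ for the capital after $t$ queries on $x$. The strategy *succeeds* on $x$ if $\sup_t d_t(x)=\infty$. A *$t$-leaf* is the set of reals that give a specified string of $t$ answers. Leaves are elementary, and $(d_t)$ is a $\lambda$-martingale for the partitions into $t$-leaves.

By rational approximation and the savings trick, for each strategy there is a rational-valued one whose capital tends to infinity wherever the first succeeds. Fix a $0''$-computable list of all rational-valued strategies in all bases, indexed by $e\ge1$. Strategy $e$ has base $b_e$ and capital $d^e_t$. Then $x$ is KL-random in every base if and only if $\liminf_t d^e_t(x)<\infty$ for all $e$.

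## 3. Modulo sets for several bases

Let $I$ be a finite set of positions. A set $A$ is *$(b,I,u)$-free* if it is a disjoint union of Borel sets $A_U$, indexed by the $u$-element sets $U\subseteq I$, where $A_U$ is invariant under changes of the base-$b$ digits in $U$.

For a base-$b$ strategy, sets of the following two kinds are free. In both cases, take $U$ to be the first $u$ unread positions of $I$.

- **(F1)** A Borel set determined by the infinite answer sequence, on which at least $u$ positions of $I$ are never read.
- **(F2)** A disjoint union of leaves, each of which has at least $u$ unread positions in $I$.

Fix an integer $D\ge2$, a prime $m>D$ and a rational $\gamma\in(0,1)$. Put $\eta=\gamma/(8m)$ and
$$\theta=\max\Big\{\Big|\frac1b\sum_{\xi<b}\exp(2\pi i h\xi/m)\Big| : b\ge2,\ b\mid D,\ 0<h<m\Big\}<1 .$$
Compute $u\ge1$ with $\theta^u<\eta$. A *window* for $(D,m,\gamma)$ is a quadruple of integers $1\le a<a'<c<c'$ with
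$$c-a'\ge u,\qquad 2D^a2^{-a'}\le\eta,\qquad 2D^c2^{-c'}\le\eta .$$
Its *inner interval* is $I=(a',c]$ and its *outer interval* is $W=(a,c']$. Note that $u$ does not depend on the window. Define
$$Y(x)=\lfloor D^cx\rfloor-D^{c-a}\lfloor D^ax\rfloor,\qquad M(o)=\{x:Y(x)\equiv o \pmod m\},\qquad w_o=\lambda(M(o)).$$
Thus $Y(x)$ is the integer formed by the base-$D$ digits of $x$ in $(a,c]$.

**Lemma 4.** Let $b\ge2$ divide $D$, and let $\nu$ be a probability measure whose density is constant on each $D$-cell.

1. For every union $A$ of $D$-cells, $\nu(A\cap M(o))=w_o\nu(A)$. Also $1/(2m)\le w_o\le2/m$.
2. If $A$ is $(b,I,u)$-free, then $|\nu(A\mid M(o))-\nu(A)|\le\gamma$.
3. For all $x$ outside a set of $\nu$-measure at most $\eta$, every $x'$ with the same base-$b$ digits as $x$ on $W$ satisfies $Y(x')=Y(x)$.

*Proof.* The function $Y$ has period $D^{-a}$, and hence period $1/D$. This gives the first claim of (1). Similarly, $\nu$ and $\lambda$ agree on every set of period $1/D$.

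Let $A$ be free. Divide each $A_U$ into classes of $b^u$ points by varying the digits in $U$. Each class has diameter less than $2^{-a'}$. A class that is not contained in one $D^a$-cell therefore lies within distance $2^{-a'}$ of $D^{-a}\mathbb Z$. Such classes have total $\nu$-measure at most $\eta$.

On any other class, both $\lfloor D^ax\rfloor$ and the density of $\nu$ are constant, and
$$Y=\text{const}+\sum_{p\in U}\xi_p\,D^c/b^p ,$$
where the digits $\xi_p$ are independent and uniform. The coefficients $D^c/b^p$ are integers prime to $m$. So every nontrivial Fourier coefficient of the law of $Y\bmod m$ has absolute value at most $\theta^u$. Each remainder thus has probability within $\eta$ of $1/m$. Integrating gives
$$|\nu(A\cap M(o))-\nu(A)/m|\le2\eta .$$
Taking $A=[0,1)$ gives $|w_o-1/m|\le2\eta$, which completes (1). For general free $A$ we obtain $|\nu(A\mid M(o))-\nu(A)|\le4\eta/w_o\le\gamma$.

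For (3), write $x'=x+ib^{-a}+\delta$ with $i\in\mathbb Z$ and $|\delta|<2^{-c'}$. Since $b^{-a}$ is a multiple of $D^{-a}$, we have $Y(x')=Y(x+\delta)$. This equals $Y(x)$ unless $x$ is within $2^{-c'}$ of $D^{-c}\mathbb Z$, an event of $\nu$-measure at most $\eta$. ∎

## 4. Stabilizing the unread intervals

A *ladder* is a computable sequence $J_0<J_1<\cdots$ of disjoint nonempty finite intervals of positions. A ladder *coarsens* another if each of its terms contains a term of the other. This relation is reflexive and transitive.

Fix $k$. Let $\Lambda$ be the product of counting measure and $\lambda$ on $\{1,\dots,k\}\times[0,1)$. Call a subset of this space elementary if its $k$ sections are elementary. For a finite interval $J$, put
$$E_t(J)=\{(e,x):\text{strategy $e$ has not read all of $J$ after $t$ queries on $x$}\},$$
and let $E(J)=\bigcap_tE_t(J)$. The sets $E_t(J)$ are elementary, computable from $t$ and $J$, and decreasing in $t$. The set $E(J)$ increases with $J$.

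**Lemma 5.** For every ladder $\mathcal J$ and every rational $\varepsilon>0$, there are a ladder $\mathcal J'$ coarsening $\mathcal J$ and an elementary set $G$ such that:

1. $\Lambda(G\setminus E(J))\le\varepsilon$ for every term $J$ of $\mathcal J'$;
2. every ladder coarsening $\mathcal J'$ has infinitely many terms $W$ with $\Lambda(E(W))<\Lambda(G)+\varepsilon$.

*Proof.* Let $\delta=\varepsilon/6$. Let $\alpha$ be the supremum of $\inf_i\Lambda(E(J_i))$ over all ladders $(J_i)$ coarsening $\mathcal J$. Tails of ladders are ladders, so every such ladder satisfies
$$\liminf_i\Lambda(E(J_i))\le\alpha.\tag{1}$$

Choose one whose terms all satisfy $\Lambda(E(J_i))>\alpha-\delta$, and choose a rational $q\in(\alpha,\alpha+\delta)$. By (1), infinitely many $i$ have $\Lambda(E_t(J_i))<q$ for some $t$. We can search for such pairs $(i,t)$. After passing to a computable subsequence, we therefore have computable elementary sets $A_i\supseteq E(J_i)$ with
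$$\Lambda(A_i\setminus E(J_i))<2\delta .$$

We claim that some $i_*$ satisfies $\Lambda(A_{i_*}\setminus A_i)\le4\delta$ for all $i>i_*$. Otherwise we could compute $i_0<i_0'<i_1<i_1'<\cdots$ with $\Lambda(A_{i_n}\setminus A_{i_n'})>4\delta$. Let $H_n$ be the least interval containing $J_{i_n}\cup J_{i_n'}$. Then $(H_n)$ is a ladder coarsening $\mathcal J$, and
$$\Lambda(E(H_n))\ge\Lambda(E(J_{i_n'}))+\Lambda(E(J_{i_n})\setminus A_{i_n'})>(\alpha-\delta)+2\delta .$$
This contradicts (1).

Take $G=A_{i_*}$ and $\mathcal J'=(J_i)_{i>i_*}$. The first assertion holds because $4\delta+2\delta=\varepsilon$. The second follows from (1) and $\Lambda(G)>\alpha-\delta$. ∎

## 5. Proof of Theorem 1

### 5.1 The construction

At stage $k\ge1$ we choose a ladder $\mathcal J_k$, a modulo set $M_k$, a time $t_k>t_{k-1}$, and elementary sets $S^e_k$ for $e\le k$. Each $S^e_k\cap M_k$ will be a union of $t_k$-leaves of strategy $e$.

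Start with the ladder $\mathcal J_0$ of singletons, $t_0=0$ and $\mu_0=\lambda$. We will set $\mu_k=\mu_{k-1}(\,\cdot\mid M_k)$. By Lemma 4(1), its density will be
$$g_k=\prod_{i\le k}\frac{1_{M_i}}{\lambda(M_i)} .$$
To control capital, we track the rational numbers
$$Z_k^{e,l}=\int d^e_{t_k}\prod_{i=l}^k\frac{1_{S^e_i\cap M_i}}{\lambda(M_i)}\,d\lambda\quad(e\le l\le k),\qquad \Phi_k=\sum_{e\le l\le k}2^{-l}Z_k^{e,l},$$
with $\Phi_0=0$.

At stage $k$, put $\nu=\mu_{k-1}$, $\gamma=\gamma_k=4^{-k}$ and $\varepsilon=\gamma/\|g_{k-1}\|_\infty$.

**Step 1: grid and ladder.** Choose $D=D_k$ divisible by $k$, by $D_{k-1}$ (with $D_0=2$) and by $b_1,\dots,b_k$, such that:

- the functions $1_{M_i}$, $1_{S^e_i}$ and $d^e_{t_i}$, for $e\le i<k$, are constant on $D$-cells;
- every $D$-cell has $\nu$-measure at most $2^{-k}$.

Apply Lemma 5 to $\mathcal J_{k-1}$ and $\varepsilon$, obtaining $\mathcal J_k$ and $G=G_k$.

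Steps 2 and 3 describe a partial computable procedure with input $j\ge1$. The finitely many objects and program indices chosen so far are constants in its program.

**Step 2: a window and a time.** Let $m_j$ be the least prime above $\max(D,2^j)$. Compute successive windows with disjoint, increasing outer intervals, the $j$th being a window for $(D,m_j,\gamma)$. Make each inner interval long enough to contain $2u$ terms of $\mathcal J_k$, where $u$ is the parameter of that window. The outer intervals form a ladder coarsening $\mathcal J_k$.

On input $j$, let $I,W,u,Y$ belong to the $j$th window. Search for $t>t_{k-1}$ with
$$\Lambda(E_t(W))<\Lambda(G)+\varepsilon.\tag{2}$$
By Lemma 5(2), the search halts for infinitely many $j$. Suppose it halts, and define for $e\le k$:

- $S^e$ is the union of the $t$-leaves of strategy $e$ on which all of $W$ has been read and $Y$ is constant;
- $R^e=[0,1)\setminus S^e$;
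- $B^e$ is the set on which strategy $e$ leaves at least $u$ positions of $I$ unread forever.

Clearly $B^e\subseteq R^e$. The procedure computes $S^e$ and $R^e$. The sets $B^e$ occur only in the analysis.

Let $B=\{(e,x):x\in B^e\}$. A point outside $B$ lies outside $E(J)$ for more than $u$ of the $2u$ chosen terms $J\subseteq I$. Lemma 5(1) and Markov's inequality give
$$\Lambda(G\setminus B)\le2\varepsilon.\tag{3}$$
Since $B\subseteq E_t(W)$, (2) and (3) imply
$$\Lambda(E_t(W)\setminus B)\le3\varepsilon,\qquad \Lambda(B\setminus G)\le3\varepsilon.\tag{4}$$
By Lemma 4(3), and since $m_j>k$,
$$\sum_{e\le k}\nu(R^e\setminus B^e)\le3\gamma+k\eta\le4\gamma.\tag{5}$$

**Step 3: a remainder.** Write $\nu_o=\nu(\,\cdot\mid M(o))$, so that $\nu=\sum_ow_o\nu_o$. Let $\Phi(o)$ be the value of $\Phi_k$ obtained by using $t$, $S^e$ and $M(o)$ at stage $k$. Output $M(o)$ for the least $o$ such that
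$$\nu_o(R^e)\le\nu(R^e)+5\cdot2^{-k}\quad\text{for all }e\le k,\tag{6}$$
$$\Phi(o)\le\frac{\Phi_{k-1}+k2^{-k}}{1-2^{-k}}.\tag{7}$$
Both conditions are decidable. We check that such an $o$ exists.

By (5) and Markov's inequality, the remainders with $\sum_e\nu_o(R^e\setminus B^e)\le4\cdot2^{-k}$ have total weight $\sum w_o\ge1-2^{-k}$. By (F1) and Lemma 4(2), $\nu_o(B^e)\le\nu(B^e)+\gamma$. So all these remainders satisfy (6).

Now average $Z_k^{e,l}$ over $o$ with weights $w_o$. The last factor in the product becomes $1_{S^e}\le1$. The remaining product is constant on the $t_{k-1}$-leaves of strategy $e$. By the martingale property, the average is at most $Z^{e,l}_{k-1}$ if $l<k$, and at most 1 if $l=k$. Hence
$$\sum_ow_o\Phi(o)\le\Phi_{k-1}+k2^{-k}.$$
Therefore some remainder satisfying (6) also satisfies (7).

**Step 4: the choice of $j$.** Let $(\varphi_r)_{r\ge1}$ be a standard enumeration of the partial computable maps from positive integers to elementary sets. Our procedure is $\varphi_{r_k}$ for some $r_k$. Choose $j_k\ge\max(r_k,k)$ in its domain, and put $M_k=\varphi_{r_k}(j_k)$. By Lemma 4(1), $\lambda(M_k)\le2^{1-j_k}$.

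Denote the objects belonging to this input by $t_k,I_k,u_k,S^e_k,R^e_k,B^e_k$. This completes stage $k$.

### 5.2 The limit measure

By Lemma 4(1), all $\mu_n$ with $n\ge k-1$ agree on $D_k$-cells. These cells have mass at most $2^{-k}$. So the distribution functions converge uniformly to that of an atomless probability measure $\mu$.

For every elementary $A$ we have $\mu(A)=\mu_n(A)$ for all large $n$. Moreover, $\mu$ agrees with $\mu_k$ on $D_{k+1}$-cells. In particular, $\mu(M_k)=1$.

Consider the sets $\varphi_r(j)$ with $r\le j$ and $\lambda(\varphi_r(j))\le2^{1-j}$. They form a c.e. family of total measure at most $\sum_jj2^{1-j}<\infty$. This is a Solovay test, since rational endpoints do not affect ML-random reals. Every point of $\bigcap_kM_k$ lies in infinitely many members of the test. Hence no point of $\bigcap_kM_k$ is ML-random.

### 5.3 No strategy succeeds

Fix $e$ and omit it from the notation. For $k\ge e$, put $B_{\ge k}=\bigcap_{i\ge k}B_i$.

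**Claim A.** Almost every $x$ with respect to $\mu$ lies in some $B_{\ge k}$, or lies in $S_k$ for all large $k$.

*Proof.* Let $n\ge e$. The interval $I_{n+1}$ contains $2u_{n+1}$ terms of $\mathcal J_{n+1}$, and hence that many terms of $\mathcal J_n$. So the proof of (3), with the $G$ and $\varepsilon$ of stage $n$, also applies to the sets $B_{n+1}$. Combining this with the second inequality of (4) at stage $n$ gives
$$\mu_{n-1}(B_n\setminus B_{n+1})\le5\gamma_n .$$

For $n\ge k$, put $\beta_n=\mu_{n-1}(B_k\cap\dots\cap B_n)$. By (F1), the set $B_k\cap\dots\cap B_{n+1}$ is $(b_e,I_n,u_n)$-free. Lemma 4(2) gives
$$\beta_{n+1}\ge\mu_{n-1}(B_k\cap\dots\cap B_{n+1})-\gamma_n\ge\beta_n-6\gamma_n .$$
Thus $\beta_n\ge\mu_{k-1}(B_k)-8\gamma_k$ for all $n\ge k$.

Let $Q_t$ be the elementary set on which, after $t$ queries, at least $u_i$ positions of $I_i$ are unread for every $i\in[k,k+t]$. For large $n$ we have $\mu(Q_t)=\mu_{n-1}(Q_t)\ge\beta_n$. The sets $Q_t$ decrease to $B_{\ge k}$, so
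$$\mu(B_{\ge k})\ge\mu_{k-1}(B_k)-8\gamma_k .$$
On the other hand, (5) and (6) give
$$\mu(R_k)=\mu_k(R_k)\le\mu_{k-1}(B_k)+4\gamma_k+5\cdot2^{-k}.$$
Since $B_{\ge k}\subseteq R_k$, we obtain $\mu(R_k\setminus B_{\ge k})\le12\gamma_k+5\cdot2^{-k}$. The claim follows from the Borel–Cantelli lemma. ∎

**Claim B.** On $B_{\ge k}$, the capital is bounded $\mu$-almost surely.

*Proof.* For $C>1$, consider the leaves at which the capital first exceeds $C$. Let $A$ be the union of those that have at least $u_i$ unread positions in $I_i$ for every $i\ge k$. Then $\lambda(A)\le1/C$, and $A$ contains every point of $B_{\ge k}$ on which the strategy succeeds.

A finite subunion $A'$ is elementary. By (F2), it is $(b_e,I_i,u_i)$-free for all $i\ge k$. So for each $n\ge k$, Lemma 4(2) gives
$$\mu(A')\le\mu_n(A')+\sum_{i>n}\gamma_i\le\|g_n\|_\infty/C+4^{-n}.$$
The same bound holds for $A$. Let $C\to\infty$, and then let $n\to\infty$. ∎

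**Claim C.** For $l\ge e$, we have $\liminf_td_t<\infty$ $\mu$-almost surely on $\bigcap_{i\ge l}S_i$.

*Proof.* By (7), $\sup_k\Phi_k<\infty$. For $k\ge l$,
$$\int_{S_l\cap\dots\cap S_k}d_{t_k}\,d\mu=\int_{S_l\cap\dots\cap S_k}d_{t_k}\,d\mu_k\le\|g_{l-1}\|_\infty Z_k^{e,l}\le\|g_{l-1}\|_\infty2^l\Phi_k .$$
Apply Fatou's lemma. ∎

The three claims show that, $\mu$-almost surely, $\liminf_td^e_t<\infty$ for every $e$. So $\mu$-almost every real is KL-random in every base.

### 5.4 Complexity

Given the list of strategies, the only noneffective choice is that of $G_k$ and an index for $\mathcal J_k$. The proof used only these properties of the choice:

- the index defines a ladder coarsening $\mathcal J_{k-1}$;
- Lemma 5(1) holds;
- the search (2) halts for infinitely many $j$.

All three are $\Pi^0_2$ conditions, so $0''$ can search for a suitable choice. Hence $0''$ computes $\mu(A)$ for elementary $A$.

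We extract a point as in [K]. Choose integers $C_n$ and rational intervals $K_n$ such that
$$\mu\big(K_n\cap\{x:\ d^e_t(x)\le C_e\text{ for all }e\le n\text{ and all }t\}\big)>0 .$$
We also require that $K_n$ has length at most $2^{-n}$, and that its closure lies in $K_{n-1}$ and omits the $n$th rational. Such choices exist because $\mu$ is atomless and every capital is almost surely bounded.

The displayed measure is a decreasing limit of $0''$-computable rationals, so $0'''$ can find the choices. The common point $x$ of the intervals $K_n$ is irrational and computable from $0'''$. Being irrational, it belongs to every elementary set that meets all the $K_n$. In particular, it lies in every $M_k$ and every set $\{d^e_t\le C_e\}$. This proves Theorem 1. ∎

## 6. Proof of Theorem 2

The answer sequence of a total comparison strategy is a computable measure-preserving function of its input. So no such strategy succeeds on an ML-random sequence. We prove the converse.

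In this section, a *step function* is a function of finitely many bits, and $\|\cdot\|$ is the $L^2(\lambda)$ norm.

### 6.1 Two views with a spectral gap

Put $r=2^{20}$ and $K=2^r$. Write a binary sequence as $(c^0,c^1,A^0,A^1)$. Here $c^0,c^1$ are its first two blocks of $r$ bits, and the remaining bits alternate between $A^0$ and $A^1$.

For $q\ge0$, let $\kappa_q(A)\in\{0,\dots,r-1\}$ be the number written by the bits of $A$ in positions $[20(q+1),20(q+2))$. The *view* of player $i\in\{0,1\}$ consists of $c^{1-i}$, $A^{1-i}$ and the comparisons
$$A^i(q)+c^i\big(\kappa_q(A^{1-i})\big),\qquad q\ge0 .$$

Exactly $K$ sequences have a given view, one for each value of $c^i$. They form an orbit of the measure-preserving action in which $z\in\mathbb F_2^r$ adds $z$ to $c^i$ and adds $z(\kappa_q(A^{1-i}))$ to each $A^i(q)$.

Let $P_i$ be the operator that averages over these orbits. It is an orthogonal projection, and it acts computably on rational step functions. Put $P=P_0+P_1$.

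**Lemma 6.** If $\int f=0$, then $\|Pf\|\le\frac98\|f\|$.

*Proof.* Index the Walsh characters by quadruples $(s^0,s^1,\alpha^0,\alpha^1)$ of finite sets of coordinates of $c^0,c^1,A^0,A^1$. Put $\max\emptyset=-1$. Let $H_i$ be the span of the characters for which either

- $\alpha^i\ne\emptyset$ and $\max\alpha^i\ge\max\alpha^{1-i}$, or
- $\alpha^0=\alpha^1=\emptyset$ and $s^i\ne\emptyset$.

Every nonconstant character lies in $H_0$ or in $H_1$.

Write $f\in H_0$ as $\sum_\alpha\chi_\alpha(A^0)f_\alpha(c^0,c^1,A^1)$. The action for player 0 preserves the mutually orthogonal subspaces indexed by $\alpha$. The term with $\alpha=\emptyset$ depends only on $c^0,c^1$ and has mean zero in $c^0$, so $P_0$ annihilates it.

Let $\alpha\neq\emptyset$ and $q=\max\alpha$. The inner product of the $\alpha$-term with its translate by $z$ is
$$\mathbb E\Big[f_\alpha(c^0+z,c^1,A^1)\,f_\alpha(c^0,c^1,A^1)\prod_{p\in\alpha}(-1)^{z(\kappa_p(A^1))}\Big].$$
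The function $f_\alpha$ involves only bits of $A^1$ at positions at most $q$. So $\kappa_q(A^1)$ is independent of all the other factors. By Cauchy–Schwarz, the inner product has absolute value at most
$$\Big|\frac1r\sum_{j<r}(-1)^{z(j)}\Big|\cdot\|f_\alpha\|^2 .$$
The first factor has mean at most $r^{-1/2}$ over $z$. Therefore $\|P_0f\|^2=\langle P_0f,f\rangle\le2^{-10}\|f\|^2$. The same bound holds for $P_1$ on $H_1$.

Write any mean-zero step function as an orthogonal sum $f=f_0+f_1$ with $f_i\in H_i$. Then
$$\langle Pf,f\rangle=\|P_0f\|^2+\|P_1f\|^2\le\big(\tfrac1{32}\|f_0\|+\|f_1\|\big)^2+\big(\|f_0\|+\tfrac1{32}\|f_1\|\big)^2\le\big(\tfrac{33}{32}\big)^2\|f\|^2 .$$
The operator $P$ is positive, self-adjoint and preserves the mean-zero subspace. Since step functions are dense and $(33/32)^2<9/8$, the lemma follows. ∎

### 6.2 Turning a test into payoffs

Fix an effectively open set $U$ that contains every non-ML-random sequence and satisfies $K\sqrt{\lambda(U)}\le1/320$. Write it as a computable increasing union of clopen sets $U_s$, $s\ge1$.

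**Lemma 7.** Uniformly in $n$, one can compute rational step functions $0=h_0\le h_1\le\cdots$ and clopen sets $N_{n,s}$ such that, for $s\ge1$, we have $\lambda(N_{n,s})\le2^{-n-s}$, $h_s\ge K1_{U_s}$, and
$$h_s\ge\tfrac45Ph_s-\tfrac1{10}\quad\text{outside }N_{n,s}.\tag{8}$$

*Proof.* Put
$$F_s(h)=\max\big(K1_{U_s},\ \tfrac45Ph-\tfrac1{20}\big).$$
This is increasing in both $h$ and $s$.

Suppose $h\ge0$ and $\|h\|\le1/32$, and let $\bar h=\int h$. Then $\frac45P\bar h=\frac85\bar h\le\frac1{20}$. Hence
$$0\le F_s(h)\le K1_U+\tfrac45|P(h-\bar h)| .$$
By Lemma 6, $\|F_s(h)\|\le\frac1{320}+\frac9{10}\cdot\frac1{32}=\frac1{32}$.

Assume inductively that $h_{s-1}\le F_s(h_{s-1})$, which holds for $s=1$. The iterates of $F_s$ on $h_{s-1}$ increase and have norm at most $1/32$. Their successive differences therefore tend to zero in $L^1$.

Let $h_s$ be the first iterate, after at least one application of $F_s$, for which
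$$N_{n,s}=\{F_s(h_s)>h_s+\tfrac1{20}\}$$
has measure at most $2^{-n-s}$. The stated properties follow. Also $h_s\le F_s(h_s)\le F_{s+1}(h_s)$, which continues the induction. ∎

Extend $h_s$ to real $s\ge0$ by linear interpolation. At a point outside all the sets $N_{n,s}$, the inequality in (8) holds for every real $s\ge0$.

### 6.3 The strategies

The two players proceed in rounds. At the start of a round, each knows exactly $X{\upharpoonright}n$, for the same $n$. Initially $n=0$. They apply Sections 6.1 and 6.2 to the tail $X_{\ge n}=X(n)X(n+1)\cdots$.

**First phase.** Player $i$ reads $c^{1-i}$ and keeps $c^i$ in reserve. He queries the rest of his view in a fixed order, reading the bits that define $\kappa_q$ before making the $q$th comparison. He wagers nothing on these queries.

For $s=1,2,\dots$, he makes at least one more query, and continues until he knows $h_{s-1}$ and $h_s$ on all $K$ points of the orbit. He stops when $P_ih_s(X_{\ge n})\ge1$. He then computes the least $\tau_i$ with $P_ih_{\tau_i}(X_{\ge n})=1$. This number is rational.

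On the orbit, $h_{\tau_i}$ is a known nonnegative function of $c^i$ with mean 1. He now reads $c^i$, placing fair bets that multiply his capital by
$$0.01+0.99\,h_{\tau_i}(X_{\ge n}).$$
After this he knows every bit involved in his queries.

**Second phase.** Without wagering, he simulates the other player's first phase, reading each bit involved that he does not yet know. If that phase ends, let $n'$ be one more than the largest position involved in either first phase. He reads all unknown bits below $n'$ and starts the next round at $n'$.

These are total computable comparison strategies, because a phase that never ends keeps making new queries.

Suppose $X$ is not ML-random. Then every tail of $X$ lies in $U$. Since $P_ih_s\ge h_s/K\ge1$ on $U_s$, every round ends. Consider the uniformly clopen sets
$$C_{n,s}=\{Z:Z_{\ge n}\in N_{n,s}\},\qquad\lambda(C_{n,s})\le2^{-n-s}.$$

*Case 1: $X$ lies in infinitely many $C_{n,s}$.* The martingale $\sigma\mapsto1+\sum_{n,s}\lambda(C_{n,s}\mid\sigma)$ is computable and unbounded on $X$. After normalization, it is our third strategy.

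*Case 2: $X$ lies in finitely many $C_{n,s}$.* In all but finitely many rounds, the inequality in (8) holds at $X_{\ge n}$ for all real $s$. Consider such a round, and assume by symmetry that $\tau_0\le\tau_1$. At $X_{\ge n}$ we have $Ph_{\tau_0}\ge1$ and $Ph_{\tau_1}\ge2$. Thus
$$h_{\tau_0}(X_{\ge n})\ge0.7,\qquad h_{\tau_1}(X_{\ge n})\ge1.5 .$$
The product of the two capitals is multiplied by at least $0.99^2\cdot0.7\cdot1.5>1.02$. Both capitals stay positive in the finitely many other rounds. So one of them is unbounded. This proves (a).

### 6.4 The homeomorphism

The *target* of a plain query is its position. The target of a comparison is the position of its bit $A^i(q)$, and its *partner* is the position of the reserved bit. Along any run, targets are distinct, and no partner is the target of a comparison.

Define $T_i(X)(p)=X(p)+X(p')$ if player $i$, on input $X$, makes a comparison with target $p$ and partner $p'$. Otherwise put $T_i(X)(p)=X(p)$. On every run, including one with an infinite phase, each position eventually becomes a target or is reserved. Hence $T_i$ is total computable.

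To invert $T_i$ on $Z$, run player $i$ and answer each query by the bit of $Z$ at its target. Put $X(p)=Z(p)+Z(p')$ for each comparison with target $p$ and partner $p'$, and put $X(p)=Z(p)$ elsewhere. This $X$ produces the same run, and it is the unique preimage of $Z$. So $T_i$ is a computable homeomorphism.

Let $T_i^{(t)}$ make only the changes that arise from the first $t$ queries. It is bijective by the same argument. It inspects and changes only a bounded initial segment, so it preserves $\lambda$. Since $T_i^{(t)}\to T_i$ pointwise, $T_i$ preserves $\lambda$ as well.

Player $i$ on $X$ is an ordinary KL strategy on $T_i(X)$. So in Case 2, one of $T_0(X)$ and $T_1(X)$ is not KL-random. In Case 1, the martingale built in the same way from the clopen sets $T_0(C_{n,s})$ succeeds on $T_0(X)$.

Computable measure-preserving homeomorphisms preserve ML-randomness in both directions. Therefore $X$ is ML-random if and only if $T_0(X)$ and $T_1(X)$ are both KL-random. Taking $T=T_1\circ T_0^{-1}$ proves (b). ∎

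## 7. Proof of Theorem 3

We use the known fact that partial computable strategies define the same KL-random binary sequences as total ones (see [MMNRS]). The function $g$ below is the computation function of Miller and Martin [MM].

Let $X=\lim_sX_s$ be a computable approximation of a sequence that is not ML-random. Let $V_n$ be the set of $Z$ whose tail $Z_{\ge n}$ lies in level $2n$ of a universal ML-test. Then $X\in V_n$ and $\lambda(V_n)\le4^{-n}$. The increasing clopen approximations $V_n[t]$ depend only on positions at least $n$. Put
$$f(n)=\min\{t\ge n:X\in V_n[t]\},\qquad g(\sigma)=\min\{s\ge|\sigma|:\sigma\text{ is a prefix of }X_s\}.$$
The function $g$ is partial computable and is defined on every prefix of $X$.

*Case 1: $f(n)\le g(X{\upharpoonright}n)$ for infinitely many $n$.* Put $L_n(\sigma)=1$ for $|\sigma|\le n$. For $|\sigma|>n$, put
$$L_n(\sigma)=1+4^n\big(\lambda(V\mid\sigma)-\lambda(V)\big),\qquad\text{where }V=V_n[g(\sigma{\upharpoonright}n)].$$
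Then $\sum_{n\ge1}2^{-n}L_n$ is a nonnegative partial computable martingale defined along $X$. For each of the infinitely many $n$ above, it reaches at least $2^n$ on $X$. So $X$ is not KL-random.

*Case 2: $g(X{\upharpoonright}n)<f(n)$ for all $n\ge n_0$.* To predict $X(p)$, search for $n>\max(p,n_0)$ such that $X_s(p)$ is constant for $n\le s\le f(n)$. The search reads only positions above $p$. It ends because $X_s(p)$ converges.

The stage $g(X{\upharpoonright}n)$ lies in $[n,f(n)]$, so the constant value is $X(p)$. Bet everything on that value, choose a new $p$ above all positions read, and repeat. The capital doubles each time, so again $X$ is not KL-random. ∎
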